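\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\gz}{\mathbb{Z}}
\newcommand{\co}{C^\infty_0}
\newcommand{\I}{\mathrm{i}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Str}{\mathcal{S}}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Back reaction of quantum fields on arbitrary spacetimes:
Prescribed stress-energy tensors and the semiclassical Einstein equation}
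\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that every smooth, four-dimensional, globally hyperbolic spacetime
solves the semiclassical Einstein equation in a neighbourhood of any compact
proper subset of a Cauchy surface, for a suitable quasifree Hadamard state
of the Klein-Gordon field. No symmetry, analyticity or energy condition is
assumed. In fact, every smooth conserved symmetric tensor is, near such a
set, the expectation value of the renormalized stress-energy tensor. The
only exception is the massless conformally coupled field, for which the
trace anomaly is the sole obstruction. For non-conformal coupling we also
obtain solutions near an entire compact Cauchy surface, under one inequality
for the densities of energy and momentum. This yields closed semiclassical
universes of arbitrary spatial topology without any symmetry.
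\end{abstract}

{\small \bf Mathematics Subject Classification (2020):} 81T20, 83C47, 35L05, 35A18

\section{Introduction}

The fluctuations of a quantum field leave a surprising amount of freedom in
what can happen in a small region of spacetime. The best known expression of
this freedom is the Reeh-Schlieder theorem \cite{RS}. A close relative is
the theorem of Epstein, Glaser and Jaffe \cite{EGJ}, according to which the
energy density of a quantum field cannot be positive in all states. Both
rest on the spectrum condition. On a spacetime without isometries the place
of that condition is taken by the Hadamard condition, in the microlocal form
found by Radzikowski \cite{Rad}. Strohmaier, Verch and Wollenberg \cite{SVW}
reduced it to a statement about the wavefront set of a single Hilbert space
valued distribution. From its analytic version they derived the
Reeh-Schlieder property on real analytic spacetimes, with no use of symmetry.

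The physical reason for singling out Hadamard states, recalled in Sec.\ 4 of
\cite{SVW}, is that they give a finite expectation value to the
stress-energy tensor \cite{Wald}. One can then ask the metric $g$ and the
state $\omega$ to satisfy the semiclassical Einstein equation
\begin{equation}\label{SCE}
 G_{ab}+\Lambda g_{ab}=8\pi G_N\,\langle T_{ab}\rangle_\omega .
\end{equation}
(We put $\hbar=1$, so that $G_N$ is the square of the Planck length.) This
equation underlies the usual pictures of black hole evaporation and of
quantum effects in the early universe. It is therefore a basic question
whether it has solutions in the absence of symmetry, and which spacetimes
occur.

All existence theorems for (\ref{SCE}) in four dimensions that are known to
us rely on a special form of the metric. Homogeneous and isotropic
cosmologies were treated by Pinamonti \cite{Pin}, Pinamonti and Siemssen
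\cite{PS}, Gottschalk and Siemssen \cite{GS}, and Meda, Pinamonti and
Siemssen \cite{MPS}. Static spacetimes were studied by Sanders \cite{San}
and Ju\'arez-Aubry \cite{JA}, and conformally static ones, for conformal
fields, in \cite{JM}. Beyond this there are perturbative analyses around
Minkowski space \cite{FW,GMMPS} and conjectures on the general initial value
problem \cite{JKMS}. The difficulty is that the Hadamard condition ties the
state to derivatives of the metric of every order, that
$\langle T_{ab}\rangle_\omega$ depends on the metric non-locally, and that
the state has to be positive.

In this article we solve (\ref{SCE}) without symmetry, by keeping the metric
fixed and treating the state as the unknown. The outcome is that the freedom
discovered by Epstein, Glaser and Jaffe is as large as it can be. Let
$(M,g)$ be any smooth globally hyperbolic spacetime of dimension four, and
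let $L$ be a compact subset of a Cauchy surface $\Sigma$, with
$L\neq\Sigma$. We show that \emph{every smooth conserved symmetric tensor
equals $\langle T_{ab}\rangle_\omega$ in a spacetime neighbourhood of $L$,
for some quasifree Hadamard state $\omega$ of the Klein-Gordon field on
$M$}. For the massless conformally coupled field the trace must of course be
the one given by the anomaly. In all other cases $g$ itself thus solves
(\ref{SCE}) near $L$, whatever the values of $G_N$, $\Lambda$ and the
renormalization constants are. For $L=\Sigma$ there is an obstruction,
because the total energy may be bounded below. For non-conformal coupling we
prove that a strict inequality between the densities of energy and momentum
on $\Sigma$ is then sufficient. Finally, for minimal coupling and for the
spacetimes generated by ordinary matter such as dust or radiation, we obtain
neighbourhoods which do not shrink as the Planck length tends to zero.

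These are existence theorems, local in time. We do not prove that an initial
value problem with a prescribed initial state is well posed. The states we
construct need not be pure, and quantum energy inequalities \cite{Few} show
that the neighbourhoods must in general be thin.

The difference of two Hadamard two-point functions is a smooth bisolution of
the wave equation, and much of our work concerns such bisolutions. In Sec.\ 2
we show that their coincidence limits up to second order are restricted only
by two differential identities. The proof uses progressing waves \cite{Fri}
to reduce the problem to a Volterra equation. Its first step, a formal
expansion, has a counterpart in the hierarchy of moments used in \cite{GS}.

In Sec.\ 3 we make the bisolution positive. The point is that a
high-frequency wave \cite{Lax} has a slowly varying stress-energy tensor, as
in the theory of classical back reaction \cite{Bur,HL}. Such waves can
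dominate any smooth kernel at a cost which stays in one fixed bounded set.
We also borrow Nash's decomposition of a metric into squares \cite{Nash}.

Sec.\ 4 collects what we need about the quantized Klein-Gordon field. In
Sec.\ 5 we use the form of the microlocal spectrum condition given in
\cite{SVW} to produce states with arbitrarily negative energy density at all
points of $L$ at once. The mechanism is squeezing over many octaves of
frequency. Ford, Helfer and Roman \cite{FHR} used it to show that spatial
averages of the energy density in Minkowski space have no lower bound; see
also \cite{Hel}. The results on (\ref{SCE}) are stated and proved in Sec.\ 6.

\section{Bisolutions with prescribed coincidence limits}

Throughout, $(M,g)$ is a connected, smooth, globally hyperbolic spacetime of
dimension four and signature $(-,+,+,+)$. We fix a smooth spacelike Cauchy
surface $\Sigma$, with induced metric $h$, and a compact set
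$L\subset\Sigma$. Let $P=-\Box+V$ with $V\in C^\infty(M,\rz)$, and let
$E^+$ and $E^-$ be the retarded and advanced fundamental solutions. We refer
to \cite{BGP,Fri} for the Cauchy problem and the energy estimates.

Our constructions take place in thin slabs $M_\tau=\{|t|<\tau\}$ over a
fixed compact neighbourhood of $L$ in $\Sigma$. There we use Gaussian normal
coordinates $x=(t,\vx)$, so that $g=-dt^2+h_t$. The indices $i,l$ are spatial
and $0$ refers to $\partial_t$. A set of smooth functions or tensor fields is
called \emph{bounded} if each derivative is uniformly bounded on each compact
set. A construction is called bounded if it takes bounded sets to bounded
sets. Borel summation is bounded, since the cut-off scales can be chosen
simultaneously for all members of a bounded set. The letter $\zeta$ denotes a
fixed even test function which equals $1$ near the origin.

A \emph{bisolution} is a real function $w\in C^\infty(M\times M)$ which is
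annihilated by $P$ in both variables. Its Cauchy data
$$
 w^{pq}(\vx,\vy)=\partial_t^p\partial_{t'}^q w(t,\vx,t',\vy)|_{t=t'=0},
 \qquad p,q\in\{0,1\},
$$
are arbitrary smooth functions on $\Sigma\times\Sigma$ and determine $w$.
Square brackets denote restriction to the diagonal, and a primed index refers
to the second variable. We associate with $w$ the fields
$$
 \sigma=[w],\qquad J_a=[\nabla_aw],\qquad Z_{ab}=[\nabla_a\nabla_bw],\qquad
 K_{ab}=[\nabla_a\nabla_{b'}w].
$$
The Leibniz rule gives $K_{ab}=\nabla_bJ_a-Z_{ab}$, and with the wave
equation it gives
\begin{equation}\label{system}
 Z^a{}_a=V\sigma,\quad \Box\sigma=2\nabla^aJ_a,\quad
 \Box J_b+R_b{}^cJ_c+\sigma\nabla_bV=2\nabla^aZ_{ab}.
\end{equation}
Let $Z^\circ$ be the trace-free part of $Z$. Then (\ref{system}) is a
normally hyperbolic system for $(\sigma,J)$ whose source depends only on
$Z^\circ$. If $w$ is symmetric, then $J=\frac12d\sigma$, and (\ref{system})
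becomes
\begin{equation}\label{adm}
 \tfrac12\Box\sigma=K^a{}_a+V\sigma,\qquad
 \nabla^aK_{ab}-\tfrac12\nabla_bK^a{}_a=\tfrac12V\nabla_b\sigma .
\end{equation}

\begin{definition}
 An \emph{admissible pair} on an open set is a pair $\vj=(\sigma,K)$ of a
 smooth real function and a smooth real symmetric tensor field satisfying
 (\ref{adm}). The pair of a symmetric bisolution $w$ is denoted by $\vj(w)$.
 We write $Q(\vj)$ for the field of symmetric forms on $\rz\oplus TM$ with
 matrix
 $$
  Q(\vj)=\begin{pmatrix}\sigma&\frac12d\sigma\\ \frac12d\sigma&K\end{pmatrix},
 $$
 and we abbreviate $Q(\vj(w))$ to $Q(w)$.
\end{definition}

With each admissible pair we associate $J=\frac12d\sigma$ and
$Z=\frac12\nabla\nabla\sigma-K$. These satisfy (\ref{system}). We will show
that every admissible pair comes from a bisolution near $L$. The first step
is to achieve this formally.

\begin{lem}\label{formal}
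 Let $(\sigma,K)$ be admissible near a compact set $L'\subset\Sigma$. There
 is a bisolution $w$ such that, on $L'$, the fields $\sigma[w]$ and $J[w]$
 agree with $\sigma$ and $J$ to first order and $Z^\circ[w]$ agrees with
 $Z^\circ$ to infinite order. The construction is bounded.
\end{lem}

\begin{proof}
 For a symmetric bisolution one has on $\Sigma$
 \begin{equation}\label{data}
 \begin{gathered}
  \sigma=[w^{00}],\qquad \partial_t\sigma=2[w^{10}],\qquad K_{00}=[w^{11}],\\
  K_{0i}=[\partial_{y^i}w^{10}],\qquad
  K_{il}=[\partial_{x^i}\partial_{y^l}w^{00}].
 \end{gathered}
 \end{equation}
 These five quantities can be prescribed freely through the Taylor expansion
 of the Cauchy data at the diagonal. We give them the required values near
 $L'$. By the first equation in (\ref{adm}), $\partial_t^2\sigma$ is then
 correct as well. Hence $\sigma$, $J$, their first derivatives and $Z$ are
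 correct on $L'$.

 Now let $d\ge3$, work in a chart, and put $\vz=\vx-\vy$. Let $b(\vx)$ be a
 test function and $n(\vx)$ a smooth field of unit covectors. The polynomial
 $b\,(t+t'+n\cdot\vz)^d$ in $(t,t',\vz)$ is annihilated by the principal
 parts of both wave operators, frozen at $(0,\vx)$. Take a bisolution which
 has the same Cauchy data as this polynomial near the diagonal. If we use
 the wave equations to express its higher time derivatives through the Cauchy
 data, we see that it differs from the polynomial by terms of order $d+1$ in
 $(t,t',\vz)$. For this bisolution we therefore have $\sigma=O(t^d)$,
 $J=O(t^{d-1})$ and
 $$
  Z=d(d-1)(2t)^{d-2}\,b\;\ell\otimes\ell+O(t^{d-1}),\qquad \ell=dt+n .
 $$
 The squares $\ell\otimes\ell$ of null covectors span the trace-free
 symmetric tensors, because a quadratic form which vanishes on the light cone
 is a multiple of the metric. Thus a finite sum of such bisolutions corrects
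 the coefficient of $t^{d-2}$ in $Z^\circ$, and it leaves intact all that was
 arranged before. We do this for $d=3,4,\dots$ and multiply the Cauchy data
 of the $d$-th correction by $\zeta(\vz/\epsilon_d)$. This changes no Taylor
 coefficient on $\Sigma$, and the series converges in $C^\infty$ if
 $\epsilon_d\to0$ fast enough.
\end{proof}

To remove the remaining error we use null hypersurfaces. Let $B$ be a small
coordinate ball in $\Sigma$ and $n\in\rz^3$ a Euclidean unit vector. For
small $\tau$ the problem
\begin{equation}\label{eikonal}
 \nabla^a\phi\nabla_a\phi=0,\qquad \partial_t\phi>0,\qquad
 \phi|_{t=0}=n\cdot\vx
\end{equation}
has a smooth solution $\phi=\phi_n$ in the part of $M_{2\tau}$ over $B$, and
it depends smoothly on $n$. The function $\phi$ does not decrease along
future directed causal curves. We put
$$
 X=2\nabla^a\phi\nabla_a+\Box\phi .
$$
This transport operator is transversal to $\Sigma$ and tangent to the level
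sets of $\phi$. Our data will be supported over a fixed compact subset of
$B$. We take $\tau$ so small that the finitely many causal propagations
performed below keep all supports over a larger compact subset of $B$.
Functions are then extended by zero to the rest of the slab. The Heaviside
function is denoted by $\theta$.

\begin{lem}\label{goursat}
 Let $F$ be smooth on $M_{2\tau}$ and supported as just described. There is a
 smooth function $Y(x,s)$ on $M_\tau\times\rz$ with
 $$
  PY(\cdot,s)=0,\qquad Y(x,\phi(x))=F(x).
 $$
 If $F$ vanishes for $t\le0$, then $Y(x,s)=0$ whenever $t\le0$ and
 $s\le\phi(x)$. The construction is bounded, and
 \begin{equation}\label{jump}
  P\big(\theta(\phi-s)Y(\cdot,s)\big)=-\delta(\phi-s)\,XF .
 \end{equation}
\end{lem}

\begin{proof}
 Put $F_0=F$ and solve $XF_{j+1}=PF_j$ with $F_{j+1}|_{t=0}=0$. Let
 $$
  Y_0=\sum_{j\ge0}\zeta\big((\phi-s)/\epsilon_j\big)\,F_j\,\frac{(\phi-s)^j}{j!}
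 $$
 be a Borel sum. Then $PY_0$ vanishes to infinite order on $\{s=\phi\}$. So
 the functions $r_\pm=\theta(\pm(\phi-s))PY_0$ are smooth. Multiply them by a
 function in $\co(-2\tau,2\tau)$ of $t$ which equals $1$ on $[-\tau,\tau]$,
 and set
 $$
  Y=Y_0-E^+r_+-E^-r_- .
 $$
 This is a solution on $M_\tau$. The term $E^\pm r_\pm$ is smooth and
 supported in $\{\pm(\phi-s)\ge0\}$, so it vanishes on $\{s=\phi\}$. If $F$
 vanishes for $t\le0$, then so do all $F_j$, $Y_0$ and $E^+r_+$. Finally,
 (\ref{jump}) holds because $d\phi$ is null and $X$ is tangent to
 $\{\phi=s\}$.
\end{proof}

\begin{lem}\label{volterra}
 Let $L'\subset\Sigma$ be compact. There is $\tau'>0$ with the following
 property. For every smooth trace-free symmetric tensor field $H_0$ which
 vanishes for $t\le0$ there is a bisolution $w$ such that, in the part of
 $M_{\tau'}$ over $L'$, one has $Z^\circ[w]=H_0$, and $\sigma[w]$ and $J[w]$
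 vanish for $t\le0$. The construction is bounded.
\end{lem}

\begin{proof}
 We begin in one chart, with one function $\phi$. Let $a$ solve $Xa=0$ with
 initial value in $\co(B)$, and let $U$ be the family which Lemma
 \ref{goursat} assigns to $a$. By (\ref{jump}), $\theta(\phi-s)U(\cdot,s)$ is
 a solution for every $s$. Integration in $s$ shows that the same is true of
 $\theta(\phi-s)\tilde U(\cdot,s)$, where
 $$
  \tilde U(x,s)=\int_s^{\phi(x)}U(x,s')\,ds' .
 $$
 At $s=\phi(x)$ we have $\tilde U=0$ and $\nabla\tilde U=a\,d\phi$.

 Let $F$ vanish for $t\le0$, let $Y$ be the family assigned to $F$, and fix
 $s_0<\inf\phi$. Then
 \begin{equation}\label{wF}
  w_F(x,y)=\int_{s_0}^{\phi(x)}\tilde U(x,s)\,Y(y,s)\,ds
 \end{equation}
 is smooth and solves the wave equation in both variables on the slab. We
 extend it to $M\times M$ through its Cauchy data. By Lemma \ref{goursat},
 $\sigma[w_F]$ and $J[w_F]$ vanish for $t\le0$. Differentiating (\ref{wF})
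 twice in $x$ and putting $y=x$ we get
 \begin{equation}\label{ZF}
  Z[w_F]=aF\,d\phi\otimes d\phi+\Rem F,\qquad
  \Rem F(x)=\int_{s_0}^{\phi(x)}(\nabla\nabla\tilde U)(x,s)\,Y(x,s)\,ds .
 \end{equation}
 Since $\theta(\phi-s)Y(\cdot,s)$ vanishes for $t<0$, it is the retarded
 solution of (\ref{jump}). After a cut-off in $s$ we expand
 $\nabla\nabla\tilde U=\sum_{m\in\gz}C_m(x)e^{\I cms}$, for a suitable $c>0$.
 The coefficients decrease rapidly in $C^\infty$, and
 $$
  \Rem F=-\sum_m C_m\,E^+\big(e^{\I cm\phi}XF\big).
 $$
 In particular $\Rem$ is linear and causal. Let $|F|_{d,t}$ be the sum of the
 $L^2$-norms at time $t$ of all spacetime derivatives of $F$ of order at most
 $d$. The operator $X$ costs one derivative, and by the energy estimate $E^+$
 gains one. Hence, for every $d\ge1$,
 \begin{equation}\label{volt}
  |\Rem F|_{d,t}\le C_d\int_0^t|F|_{d,t'}\,dt' .
 \end{equation}

 Near any point of $\Sigma$ we can choose nine vectors $n$, and amplitudes
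 $a$, such that the nine tensors $a\,d\phi_n\otimes d\phi_n$ form a basis of
 the trace-free symmetric tensors. Cover $L'$ by finitely many such
 neighbourhoods, with cut-off functions $\rho_\alpha(\vx)$ whose sum $\rho$
 equals $1$ on $L'$, and take $\tau$ small. Given a trace-free field $H$
 which vanishes for $t\le0$, expand each $\rho_\alpha H$ in the corresponding
 basis. Add up the bisolutions $w_F$ which belong to the coefficients $F$. By
 (\ref{ZF}) the sum has
 $$
  Z^\circ=\rho H+\Rem'H,
 $$
 where $\Rem'$ is linear and satisfies (\ref{volt}). The $j$-th power of
 $\Rem'$ is bounded by $(C_d\tau)^j/j!$ in the norm $\sup_t|\cdot|_{d,t}$. So
 the Neumann series solves $H+\Rem'H=H_0$ in $C^\infty$, in a bounded way. We
 cut $H$ off for $t>\tau/2$, which by causality does not affect earlier
 times. Then $Z^\circ=H_0$ wherever $\rho=1$ and $|t|<\tau/2$.
\end{proof}

\begin{pro}\label{linear}
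 Let $W\subset M$ be an open neighbourhood of $L$. There are an open
 neighbourhood $N\subset W$ of $L$ and a compact set $L_W\subset W\cap\Sigma$
 such that every admissible pair on $W$ coincides on $N$ with $\vj(w)$ for a
 symmetric bisolution $w$ with Cauchy data supported in $L_W\times L_W$. The
 construction is bounded.
\end{pro}

\begin{proof}
 Choose a compact neighbourhood $L'$ of $L$ in $W\cap\Sigma$, and let $w_0$
 be given by Lemma \ref{formal}. Multiply $Z^\circ-Z^\circ[w_0]$ by a fixed
 cut-off which is supported in $W$ over the interior of $L'$ and equals $1$
 near $L$. The result is flat on $\Sigma$. Hence it is the sum of two smooth
 fields supported in $\{t\ge0\}$ and $\{t\le0\}$. Lemma \ref{volterra} and
 its time reversed version provide bisolutions $w_\pm$ for these.

 In a fixed neighbourhood of $L$, the bisolution $w=w_0+w_++w_-$ has the
 required $Z^\circ$ and the required Cauchy data of $(\sigma,J)$. By
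 uniqueness for the system (\ref{system}) it has the required $\sigma$, $J$
 and $Z$ in a smaller fixed neighbourhood. There its symmetrization has
 $K_{ab}=\nabla_{(a}J_{b)}-Z_{ab}$, as desired. Finally we multiply the
 Cauchy data by $\chi(\vx)\chi(\vy)$, where $\chi\in\co(W\cap\Sigma)$ equals
 $1$ near $L$, and shrink the neighbourhood once more.
\end{proof}

\section{Bisolutions of positive type}

For a symmetric bisolution we write $w\ge0$ if $w(f,f)\ge0$ for all real test
functions $f$. This implies $w(\bar f,f)\ge0$ for complex $f$. For complex
solutions $u,v$ of the wave equation we put
$$
 u\odot v=\tfrac12\,\Re(u\otimes v+v\otimes u),
$$
so that $u\odot\bar u\ge0$. If $w\ge0$ then $Q(w)\ge0$. The aim of this
section is a converse.

We cover $L$ by finitely many small charts $B_\alpha$, each identified with a
ball in the torus $(\rz/2\pi\gz)^3$. We choose them so that $h$ is close to
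the Euclidean metric in each chart; how close will be said in the proof of
Prop.\ \ref{negative}. Let $\rho_\alpha,\chi_\alpha\in\co(B_\alpha)$ be real,
with $\rho_\alpha\ge0$, $\sum\rho_\alpha=1$ near $L$, and $\chi_\alpha=1$
near $\supp\rho_\alpha$.

We recall Lax's construction \cite{Lax}. Let $\vk\in\gz^3\setminus\{0\}$ and
$n=\vk/|\vk|$, and let $a$ be supported in a fixed compact subset of
$B_\alpha$. With $\phi=\phi_n$ as in (\ref{eikonal}), solve
\begin{equation}\label{transport}
 Xa_0=0,\qquad Xa_{j+1}=Pa_j,\qquad a_0|_{t=0}=a,\qquad a_{j+1}|_{t=0}=0 .
\end{equation}
A Borel sum of $e^{\I|\vk|\phi}\sum_j(\I|\vk|)^{-j}a_j$ solves the wave
equation up to $O(|\vk|^{-\infty})$. We denote by $u_{\alpha,\vk}[a]$ the
exact solution with the same Cauchy data. On a fixed slab it has the form
$e^{\I|\vk|\phi}A$, where $A$ stays in a bounded set if $a$ does.

For $\nu=(\alpha,\vk,p)$, with $\vk\in\gz^3$ and $p\in\{0,1\}$, let $e_\nu$
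be the solution with Cauchy data
$$
 \big(\langle\vk\rangle^{-1}\chi_\alpha e^{\I\vk\cdot\vx},\,0\big)\quad(p=0),
 \qquad
 \big(0,\,\chi_\alpha e^{\I\vk\cdot\vx}\big)\quad(p=1),
$$
where $\langle\vk\rangle=(1+|\vk|^2)^{1/2}$. Lax's solution of the
oscillatory Cauchy problem splits it into waves with the phases $|\vk|\phi_n$
and $-|\vk|\phi_{-n}$. Absorbing the $O(|\vk|^{-\infty})$ errors into the
amplitudes we get
\begin{equation}\label{split}
 e_\nu=u_\nu^++u_\nu^-,\qquad
 u^\pm_\nu=\langle\vk\rangle^{-1}e^{\pm\I|\vk|\phi_{\pm n}}A_\nu^\pm .
\end{equation}
Here the $u_\nu^\pm$ are exact solutions, and the $A^\pm_\nu$ form a bounded
set on a fixed slab. (For $\vk=0$ we take $u^+_\nu=e_\nu$ and $u_\nu^-=0$.)
The phases cancel in $\vj(u_\nu^\pm\odot\bar u_\nu^\pm)$, so these pairs form
a bounded set too. We fix a neighbourhood $W$ of $L$ inside this slab, with
$\sum\rho_\alpha=1$ on $W\cap\Sigma$. Let $\Bd_0$ be the closed absolutely
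convex hull of the pairs $4\,\vj(u_\nu^\pm\odot\bar u_\nu^\pm)$ on $W$. It is
a bounded set of admissible pairs.

\begin{lem}\label{dominate}
 For every rapidly decreasing sequence $\mu_\nu\ge0$ there is a bisolution
 $R_\mu\ge0$, with $\vj(R_\mu)\in(\sum\mu_\nu)\Bd_0$, which has the following
 property. If $w=\sum c_{\nu\nu'}e_\nu\otimes\bar e_{\nu'}$ is a symmetric
 bisolution and
 $\frac12\sum_{\nu'}(|c_{\nu\nu'}|+|c_{\nu'\nu}|)\le\mu_\nu$, then
 $\pm w\le R_\mu$.

 In particular, for each bounded set of symmetric bisolutions with Cauchy
 data supported in $L_W\times L_W$ there is one bisolution $R\ge0$ such that
 $\pm w\le R$ for all its members.
\end{lem}

\begin{proof}
 Put $R_\mu=2\sum_\nu\mu_\nu(u_\nu^+\odot\bar u_\nu^++u_\nu^-\odot\bar u_\nu^-)$.
 The series converges in $C^\infty(M\times M)$, since each seminorm of
 $u^\pm_\nu$ grows polynomially in $\vk$. For real $f$ we have by
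 (\ref{split})
 $$
  |w(f,f)|\le\sum_\nu\mu_\nu|e_\nu(f)|^2\le R_\mu(f,f).
 $$
 For the last statement, expand
 $\rho_\alpha(\vx)\rho_{\alpha'}(\vy)w^{pq}(\vx,\vy)$ in a Fourier series and
 multiply by $\chi_\alpha(\vx)\chi_{\alpha'}(\vy)$. This represents $w$ in
 the above form. The coefficients decrease rapidly, uniformly on the bounded
 set, so one sequence $\mu$ serves for all its members.
\end{proof}

The next lemma shows that the price of domination depends only on the
restriction of $Q(w)$ to $\Sigma$, if we are allowed to change $w$ away from
the diagonal.

\begin{lem}\label{cutoff}
 Let $L'$ be a compact neighbourhood of $L$ in $\Sigma$. There is a constant
 $C$ such that the following holds for all $\delta>0$. Suppose that $w$ is a
 symmetric bisolution with $\sigma=\partial_t\sigma=0$ on $L'$ and
 $\|K\|_{C^4(L')}\le\delta$. Then there are symmetric bisolutions $w'$ and
 $R$ with
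 $$
  \vj(w')=\vj(w)\ \textrm{ near } L,\qquad \pm w'\le R,\qquad
  \vj(R)\in C\delta\,\Bd_0 .
 $$
\end{lem}

\begin{proof}
 Multiply the $\rho_\alpha$ by a cut-off which is supported in the interior
 of $L'$ and equals $1$ near $L$, and call the results $\rho'_\alpha$. For
 small $r>0$ let $w'$ have the Cauchy data
 $$
  \sum_\alpha\tfrac12\big(\rho'_\alpha(\vx)+\rho'_\alpha(\vy)\big)\,
  \zeta(\vz/r)\,w^{pq}(\vx,\vy),
 $$
 where $\vz=\vx-\vy$ is taken in the chart $B_\alpha$. These agree with the
 data of $w$ near the diagonal of $L\times L$. So $\vj(w')=\vj(w)$ near $L$,
 by finite speed of propagation.

 For a function $G$ on the product of two tori put
 $$
  \|G\|_{pq}=\sum_{\vk,\vk'}\langle\vk\rangle^{1-p}\langle\vk'\rangle^{1-q}
  |\hat G(\vk,\vk')| .
 $$
 These norms are submultiplicative up to a constant. Fourier expansion of
 each summand gives $w'=\sum c_{\nu\nu'}e_\nu\otimes\bar e_{\nu'}$ with
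 rapidly decreasing coefficients, and $\sum|c_{\nu\nu'}|$ is the sum of the
 norms $\|\cdot\|_{pq}$ of the summands.

 By (\ref{data}) and symmetry, $w^{00}$ vanishes to second order on the
 diagonal, and $w^{10}$ and $w^{01}$ vanish to first order. Taylor's formula
 therefore reads
 $$
  w^{pq}=\sum_{|I|=2-p-q}\vz^IF_I(\vx)+\sum_{|I|=3-p-q}\vz^IF_I(\vx,\vy).
 $$
 In the first sum the $F_I$ are constant multiples of components of $K$.
 After multiplication by a fixed cut-off their norms are at most $C\delta$.
 In the second sum the $F_I$ are smooth. By scaling,
 $$
  \|\vz^I\zeta(\vz/r)\|_{pq}\le Cr^{|I|-(2-p-q)} .
 $$
 Hence $\sum|c_{\nu\nu'}|\le C\delta+C_wr$, where only $C_w$ depends on $w$.
 Choose $r$ with $C_wr\le\delta$ and apply Lemma \ref{dominate}.
\end{proof}

\begin{lem}\label{twist}
 Let $\vj$ be an admissible pair with $Q(\vj)$ positive definite on $L$.
 There is a compact neighbourhood $L'$ of $L$ in $\Sigma$ such that for each
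 $\delta>0$ there is a bisolution $w\ge0$ for which the pair $\vj-\vj(w)$ has
 $\sigma=\partial_t\sigma=0$ on $L'$ and $\|K\|_{C^4(L')}\le\delta$.
\end{lem}

\begin{proof}
 Near $L$ we have $\sigma>0$, and $K-d\sigma\otimes d\sigma/4\sigma$ is
 positive definite. Locally it is a positive combination of the squares of
 ten constant covectors whose squares form a basis. With a partition of unity
 by squares we obtain, on a compact neighbourhood $L'$ of $L$ in $\Sigma$, a
 finite sum
 $$
  K-\frac{d\sigma\otimes d\sigma}{4\sigma}=\sum_jb_j^2\,\gamma_j\otimes\gamma_j,
  \qquad \gamma_j=c_j\,dt+d\psi_j .
 $$
 Here $b_j$ is a real test function in a chart, $c_j$ is a constant and
 $\psi_j$ is a linear function of the spatial coordinates. For large
 $\lambda$ let $v_j$ be the solution with Cauchy data
 $(\lambda^{-1}b_je^{\I\lambda\psi_j},\,\I c_jb_je^{\I\lambda\psi_j})$. On
 $\Sigma$, the bisolution $v_j\odot\bar v_j$ has
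 $\sigma=\lambda^{-2}b_j^2$, $\partial_t\sigma=0$ and
 $K=b_j^2\gamma_j\otimes\gamma_j+\lambda^{-2}db_j\otimes db_j$. Let $v_0$ be
 a real solution whose Cauchy data near $L'$ are
 $$
  v_0=\Big(\sigma-\lambda^{-2}\sum_jb_j^2\Big)^{1/2},\qquad
  \partial_tv_0=\frac{\partial_t\sigma}{2v_0}.
 $$
 Then $w=v_0\otimes v_0+\sum_jv_j\odot\bar v_j$ has the right $\sigma$ and
 $\partial_t\sigma$ on $L'$, and its $K$ is right up to $O(\lambda^{-2})$ in
 $C^4(L')$.
\end{proof}

\begin{theorem}\label{positive}
 Let $\vj$ and $\vj'$ be admissible pairs near $L$, and let $Q(\vj)$ be
 positive definite on $L$. There are $\eta_0>0$ and a neighbourhood $N_0$ of
 $L$ in $M$ such that for every $|\eta|\le\eta_0$ there is a bisolution
 $w\ge0$ on $M\times M$ with $\vj(w)=\vj+\eta\vj'$ on $N_0$.
\end{theorem}

\begin{proof}
 Shrink $W$ so that both pairs are defined there. Let $\Bd$ be the absolutely
 convex hull of $\Bd_0$ and $\vj'$, and let $N$ be given by Prop.\
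 \ref{linear}. By that proposition and Lemma \ref{dominate} there is a
 bisolution $R_0\ge0$ with the following property:
 \begin{equation}\label{reservoir}
  \textrm{every element of $\Bd$ equals $\vj(w)$ on $N$, for some $w$ with }
  \pm w\le R_0 .
 \end{equation}
 Fix $\epsilon>0$ so small that $Q(\vj-\epsilon\vj(R_0))$ is still positive
 definite on $L$. Apply Lemma \ref{twist} to $\vj-\epsilon\vj(R_0)$. We may
 assume that the resulting set $L'$ lies in $N$. Let $C$ be the constant of
 Lemma \ref{cutoff} for this $L'$, and take $\delta=\epsilon/2C$. Lemma
 \ref{twist} provides a bisolution $w_0\ge0$, and Prop.\ \ref{linear}
 provides a symmetric bisolution $w_1$ with
 $$
  \vj(w_1)=\vj-\epsilon\vj(R_0)-\vj(w_0)\quad\textrm{on } N .
 $$
 Lemma \ref{cutoff} applies to $w_1$. It gives $w_1'$ and $R$ with
 $\vj(w_1')=\vj(w_1)$ on a neighbourhood $N_0\subset N$ of $L$, with
 $\pm w_1'\le R$, and with $\vj(R)\in\frac\epsilon2\Bd$.

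 Now let $|\eta|\le\epsilon/2$. Then $\eta\vj'-\vj(R)\in\epsilon\Bd$. By
 (\ref{reservoir}) this pair equals $\vj(w_2)$ on $N$, for some $w_2$ with
 $\pm w_2\le\epsilon R_0$. The bisolution
 $$
  w=w_0+(w_1'+R)+(w_2+\epsilon R_0)
 $$
 is a sum of three positive terms, and $\vj(w)=\vj+\eta\vj'$ on $N_0$.
\end{proof}

\section{The Klein-Gordon field on curved spacetimes}

\subsection{Hadamard states}

From now on $V=m^2+\xi R^a{}_a$, where $m\ge0$ is the mass and $\xi\in\rz$ is
the coupling to the scalar curvature. We put $E=E^--E^+$ and
$E(f,f')=\int_Mf\,Ef'$. A quasifree state $\omega$ of the Klein-Gordon field
$\Phi$ is determined by its two-point function $\omega_2$. This can be any
distribution on $M\times M$ which solves the wave equation in both variables
and satisfies
$$
 \omega_2(\bar f,f)\ge0,\qquad \omega_2(f,f')-\omega_2(f',f)=\I E(f,f').
$$
In the GNS representation, with cyclic vector $\Omega$, let
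$\psi(f)=\Phi(f)\Omega$. Then
$\omega_2(f,f')=\langle\psi(\bar f),\psi(f')\rangle$. By \cite{Rad} and
\cite[Prop.\ 6.1]{SVW}, the state is a Hadamard state if and only if
\begin{equation}\label{musc}
 \WF(\psi)\subset\{(x,k):\ k \textrm{ is null and } k(\partial_t)>0\}.
\end{equation}
In that case $f\mapsto\omega_2(\cdot,f)$ maps $\co(M)$ continuously to
$C^\infty(M)$.

Quasifree Hadamard states exist on every globally hyperbolic spacetime
\cite{FNW}. The two-point functions of any two of them differ by a symmetric
bisolution \cite{Rad}. Conversely, if $w$ is a symmetric bisolution and
$\omega_2+w$ is of positive type, then $\omega_2+w$ is again the two-point
function of a quasifree Hadamard state. Below, ``state'' always means
quasifree Hadamard state. We write $\vj(\omega'-\omega)$ and
$Q(\omega'-\omega)$ for $\vj(\omega_2'-\omega_2)$ and
$Q(\omega_2'-\omega_2)$.

\subsection{The stress-energy tensor}

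We fix any of the renormalization prescriptions of \cite{Wald,Mor,HW}. Only
two properties will be used. First, $\langle T_{ab}\rangle_\omega$ is smooth
and conserved. Second,
\begin{equation}\label{diff}
 \langle T\rangle_{\omega'}-\langle T\rangle_\omega
 =T\big(\vj(\omega'-\omega)\big),
\end{equation}
where the right hand side is the classical expression
\begin{equation}\label{T}
 T_{ab}(\sigma,K)=K_{ab}-\tfrac12g_{ab}(K^c{}_c+m^2\sigma)
 +\xi\,(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)\sigma .
\end{equation}

\begin{lem}\label{pair}
 Let $S_{ab}$ be smooth, symmetric and conserved, and let $\sigma$ be a
 smooth solution of
 \begin{equation}\label{trace}
  (3\xi-\tfrac12)\Box\sigma-m^2\sigma=S^a{}_a .
 \end{equation}
 There is a unique $K$ with $T(\sigma,K)=S$, and the pair $(\sigma,K)$ is
 admissible.
\end{lem}

\begin{proof}
 The map $K\mapsto K-\frac12gK^c{}_c$ is an involution, which gives $K$. The
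 trace and the divergence of (\ref{T}) are
 \begin{align*}
  T^a{}_a&=(3\xi-\tfrac12)\Box\sigma-m^2\sigma
   +\big(\tfrac12\Box\sigma-K^a{}_a-V\sigma\big),\\
  \nabla^aT_{ab}&=\nabla^aK_{ab}-\tfrac12\nabla_bK^a{}_a-\tfrac12V\nabla_b\sigma .
 \end{align*}
 Hence (\ref{adm}) holds.
\end{proof}

For $\xi\ne\frac16$, equation (\ref{trace}) is a wave equation, and it can be
solved near $L$ with any Cauchy data. For $\xi=\frac16$ and $m>0$ it is
algebraic. For $\xi=\frac16$ and $m=0$ it demands that $S$ be trace-free, and
$\sigma$ is arbitrary. In this last case $\langle T^a{}_a\rangle_\omega$ does
not depend on $\omega$; it is the trace anomaly.

\section{The microlocal spectrum condition and negative energy}

Theorem \ref{positive} lets us add to a state any admissible pair with
positive definite $Q$. We now show that vacuum fluctuations let us subtract.

For large $\lambda$, let $\mathrm{av}_\vk$ denote the mean over all
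$\vk\in\gz^3$ with $\lambda\le|\vk|\le2\lambda$. Suppose that we are given
real amplitudes $a_{\alpha,\vk}$, supported in $\supp\rho_\alpha$, which may
depend on $\lambda$ but stay in a bounded set. We put
\begin{equation}\label{wlambda}
 u=u_{\alpha,\vk}[a_{\alpha,\vk}],\qquad v=u_{\alpha,-\vk}[\chi_\alpha],\qquad
 w_\lambda=\sum_\alpha\mathrm{av}_\vk\;u\odot v .
\end{equation}
The waves $u$ and $v$ have opposite spatial momenta and frequencies of the
same sign.

\begin{lem}\label{squeeze}
 There is a constant $C$ with the following property. For every state
 $\omega$, all sufficiently large $\lambda$ and all $|\eta|\le1$ there is a
 state $\omega'$ with
 $$
  |Q(\omega'-\omega)-\eta\,Q(w_\lambda)|\le C\eta^2+|\eta|\lambda^{-1}
  \quad\textrm{on } L .
 $$
 The constant $C$ does not depend on $\omega$.
\end{lem}

\begin{proof}
 Let $u_\vk$ run through one of the finitely many families of waves in
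 (\ref{wlambda}). Let $\vartheta$ be a smooth function which drops from $1$
 to $0$ as $t$ increases through the slab, and put $f_\vk=P(\vartheta u_\vk)$.
 This is a test function with $Ef_\vk=u_\vk$. It is the product of
 $e^{\I|\vk|\phi}$, where $\partial_t\phi>0$, and an amplitude which is
 $O(\lambda)$ in $C^\infty$. By (\ref{musc}), $-d\phi$ does not meet
 $\WF(\psi)$. Hence
 $$
  \|\psi(f_\vk)\|=O(\lambda^{-\infty}).
 $$
 Define solutions $\tilde u_\vk$ by
 $$
  \tilde u_\vk(f)=\I\,\omega_2(f_\vk,f)=\I\langle\psi(\bar f_\vk),\psi(f)\rangle .
 $$
 By the commutation relation, $u_\vk-\tilde u_\vk=-\I\omega_2(\cdot,f_\vk)$.
 This function is $O(\lambda^{-\infty})$ in some local Sobolev space of
 negative order, and it is polynomially bounded in each seminorm of
 $C^\infty$. By interpolation it is $O(\lambda^{-\infty})$ in $C^\infty$.

 The Gram matrix of the vectors $\psi(\bar f_\vk)$ is
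 $$
  \omega_2(f_\vk,\bar f_{\vk'})=\I E(f_\vk,\bar f_{\vk'})+O(\lambda^{-\infty}).
 $$
 Up to sign, $E(f_\vk,\bar f_{\vk'})$ is the integral of
 $u_\vk\partial_t\bar u_{\vk'}-\bar u_{\vk'}\partial_tu_\vk$ over $\Sigma$.
 Integration by parts bounds it by $C\lambda\langle\vk-\vk'\rangle^{-4}$. By
 Schur's test the Gram matrix has norm at most $C\lambda$ once $\lambda$ is
 large, with $C$ independent of $\omega$. Adding up the families we obtain
 the Bessel inequality
 \begin{equation}\label{bessel}
  D(f):=\sum_{\alpha,\vk}\big(|\tilde u(f)|^2+|\tilde v(f)|^2\big)
  \le C_1\lambda\,\omega_2(\bar f,f).
 \end{equation}

 Let $\tilde w=\sum_\alpha\mathrm{av}_\vk\,\tilde u\odot\tilde v$, and let
 $n_\lambda\ge c\lambda^3$ be the number of lattice points in the mean. We
 have
 $$
  (\tilde u\odot\tilde v)(\bar f,f)=\tfrac12\Re\big(\tilde u(\bar f)\tilde v(f)
  +\tilde v(\bar f)\tilde u(f)\big).
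 $$
 So the Cauchy-Schwarz inequality and (\ref{bessel}) give
 $$
  |\eta\,\tilde w(\bar f,f)|\le\frac{|\eta|}{n_\lambda}D(f)^{1/2}D(\bar f)^{1/2}
  \le\omega_2(\bar f,f)+\frac{C_1\lambda\eta^2}{n_\lambda^2}D(\bar f).
 $$
 The last term is at most $R(\bar f,f)$, where
 $$
  R=\frac{2C_1\lambda\eta^2}{n_\lambda^2}\sum_{\alpha,\vk}
  \big(\tilde u\odot\bar{\tilde u}+\tilde v\odot\bar{\tilde v}\big).
 $$
 Hence $\omega_2'=\omega_2+\eta\tilde w+R$ is of positive type and defines a
 state. Each term of the last sum has $Q=O(\lambda^2)$ on $L$. Therefore
 $|Q(R)|\le C\eta^2\lambda^3/n_\lambda\le C\eta^2$. Finally,
 $Q(\tilde w)-Q(w_\lambda)=O(\lambda^{-\infty})$.
\end{proof}

We need $Q(u\odot v)$ on $\Sigma$ up to terms which tend to zero. With
$n=\vk/|\vk|$ as before, let $e=h^{il}n_l\partial_i/|n|_h$ be the unit vector
in the direction of $n$, and put
$$
 \Delta_\perp=(h^{il}-e^ie^l)\partial_i\partial_l .
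$$
The symbol $r_d$ stands for any real differential operator on $\Sigma$ of
order at most $d$ whose coefficients depend smoothly on $\vx$ and $n$ only.

\begin{lem}\label{expansion}
 Let $a$ be real and supported in $\supp\rho_\alpha$. On $\Sigma$, the
 bisolution $u_{\alpha,\vk}[a]\odot u_{\alpha,-\vk}[\chi_\alpha]$ satisfies,
 up to errors $O(|\vk|^{-1})$,
 \begin{gather*}
  \sigma=a,\qquad \partial_t\sigma=e^i\partial_ia+r_0a,\qquad
  K_{il}=|\vk|^2a\,n_in_l,\\
  K_{00}=-|\vk|^2|n|_h^2\,a+\tfrac12\Delta_\perp a+r_1a,\qquad
  K_{0i}=-\tfrac14e_i\Delta_\perp a+r_1a .
 \end{gather*}
\end{lem}

\begin{proof}
 On $\Sigma$ we have $X=-2|n|_h(\partial_t-e^i\partial_i)+\Box\phi$. The first
 equation in (\ref{transport}) gives $\partial_ta_0=D_1a$ with
 $D_1=e^i\partial_i+r_0$. Differentiating it once more we get
 $Pa_0=-\Delta_\perp a+r_1a$ on $\Sigma$. The second equation then gives
 $\partial_ta_1=D_2a$ with $D_2=\Delta_\perp/2|n|_h+r_1$. Thus
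 $u=ae^{\I\vk\cdot\vx}$ on $\Sigma$, and
 $$
  \partial_tu=e^{\I\vk\cdot\vx}\Big(\I|\vk||n|_ha+D_1a+\frac{D_2a}{\I|\vk|}
  +O(|\vk|^{-2})\Big).
 $$
 Near $\supp a$ the amplitude of $v$ is $1$. So there $v=e^{-\I\vk\cdot\vx}$
 and
 $$
  \partial_tv=e^{-\I\vk\cdot\vx}\Big(\I|\vk||n|_h+d_1+\frac{d_2}{\I|\vk|}
  +O(|\vk|^{-2})\Big)
 $$
 with real functions $d_1,d_2$. We insert these into $\sigma=\Re(uv)$ and
 $K_{ab}=\Re(\partial_{(a}u\,\partial_{b)}v)$. All odd powers of $|\vk|$ are
 imaginary and drop out. Up to $O(|\vk|^{-1})$ we are left with the stated
 $\sigma$ and $K_{il}$, with $\partial_t\sigma=D_1a+d_1a$, and with
 \begin{align*}
  K_{00}&=-|\vk|^2|n|_h^2a+|n|_hD_2a+d_1D_1a+|n|_hd_2a,\\
  2K_{0i}&=-n_iD_2a+n_id_2a+d_1\partial_ia .
 \end{align*}
 This is the assertion.
\end{proof}

Consider the bundle over $\Sigma$ of symmetric forms on $\rz\oplus TM$. We
denote the entries of such a form by $\sigma$, $\frac12\gamma$ and $K$, where
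$\gamma$ is a covector. Let $\Str$ be the subbundle of \emph{pure stresses},
defined by
$$
 \sigma=0,\qquad \gamma=0,\qquad K_{0i}=0,\qquad K_{00}+h^{il}K_{il}=0 .
$$
The terms of order $|\vk|^2$ in Lemma \ref{expansion} belong to $\Str$. Let
$\Cone$ be the open convex cone of all sums of a positive definite form and a
pure stress. A form lies in $\Cone$ if
\begin{equation}\label{cone}
 \sigma>0\quad\textrm{and}\quad
 \varrho:=\tfrac12(K'_{00}+h^{il}K'_{il})>|K'_{0\,\cdot}|_h,\qquad
 K'=K-\frac{\gamma\otimes\gamma}{4\sigma}.
\end{equation}
Indeed, by adding a pure stress we can arrange that $K'_{00}=\varrho$ and
$K'_{il}=K'_{0i}K'_{0l}/\varrho+c\,h_{il}$, where
$3c=\varrho-|K'_{0\,\cdot}|_h^2/\varrho>0$. Then $K'$ is positive definite,
and so is the whole form.

\begin{pro}\label{stress}
 Let $\omega$ be a state, and let $\vj$ be an admissible pair with
 $Q(\vj)\in\Cone$ on $L$. There is a state $\omega'$ such that
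 $Q(\vj)-Q(\omega'-\omega)$ is positive definite on $L$.
\end{pro}

\begin{proof}
 By a partition of unity there is a smooth section $\Theta$ of $\Str$ such
 that $Q(\vj)-\Theta$ is positive definite on $L$. The functions $n_in_l$,
 $i\le l$, are linearly independent on the unit sphere. So there are
 polynomials $p^{il}$ such that, for every symmetric matrix $\Theta_{il}$,
 the spherical mean of $\Theta_{il}\,p^{il}(n)\,n\otimes n$ is that matrix.
 We take
 $$
  a_{\alpha,\vk}=\frac{\lambda^2}{|\vk|^2}\,\rho_\alpha\,\Theta_{il}\,p^{il}(n),
  \qquad \eta=\lambda^{-2}.
 $$
 By Lemma \ref{expansion}, $\eta\,Q(w_\lambda)\to\Theta$ uniformly on $L$ as
 $\lambda\to\infty$. Now apply Lemma \ref{squeeze}.
\end{proof}

\begin{pro}\label{negative}
 Suppose that $L\neq\Sigma$. For every state $\omega$ and every admissible
 pair $\vj$ near $L$ there is a state $\omega'$ such that
 $Q(\vj)-Q(\omega'-\omega)$ is positive definite on $L$.
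\end{pro}

\begin{proof}
 There is a smooth function $\kappa$ on $\Sigma$ without critical points in
 $L$. To see this, take a Morse function and a connected, relatively compact
 open set which contains $L$ properly. A diffeomorphism of this set with
 compact support moves the finitely many critical points off $L$.

 We take $a_{\alpha,\vk}=\rho_\alpha e^{\beta\kappa}$, with a large constant
 $\beta$. By Lemma \ref{expansion}, $Q(w_\lambda)$ converges modulo $\Str$,
 uniformly on $L$, as $\lambda\to\infty$. The limit is represented by a
 continuous form $\Theta$, which is obtained by averaging over $n$ in the
 unit sphere. The terms $e^i\partial_ia$ and $e_i\Delta_\perp a$ are odd in
 $n$ and do not contribute. Hence the entries of $\Theta$ on $L$ satisfy
 $$
  \sigma=e^{\beta\kappa},\qquad
  \gamma_i=\beta e^{\beta\kappa}\partial_i\kappa,\qquad
  \gamma_0=O(e^{\beta\kappa}),\qquad K_{0i}=O(\beta e^{\beta\kappa}),
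 $$
 with constants independent of $\beta$. For the Euclidean metric the
 spherical mean of $(e^i\partial_i\kappa)^2$ is $\frac13|d\kappa|^2$. We
 require of the charts $B_\alpha$ that this mean be at most
 $\frac25|d\kappa|_h^2$. Then
 $$
  K_{00}+h^{il}K_{il}\ge\tfrac3{10}\beta^2|d\kappa|_h^2\,e^{\beta\kappa}
  -O(\beta e^{\beta\kappa}).
 $$
 In the notation of (\ref{cone}) it follows that
 $$
  2\varrho\ge\big(\tfrac3{10}-\tfrac14\big)\beta^2|d\kappa|_h^2\,e^{\beta\kappa}
  -O(\beta e^{\beta\kappa}),\qquad K'_{0i}=O(\beta e^{\beta\kappa}).
 $$
 So we can fix $\beta$ such that $\Theta\in\Cone$ on $L$.

 Let $C$ be the constant of Lemma \ref{squeeze} for these amplitudes. Since
 $\Cone$ is open and $L$ is compact, there is $\epsilon\in(0,1]$ such that
 all forms within distance $2C\epsilon$ of $\frac12\Theta$ lie in $\Cone$.
 Apply Lemma \ref{squeeze} with $\eta=-\epsilon$ and $\lambda$ large. It
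 shows that for every state $\omega^{(j)}$ there is a state $\omega^{(j+1)}$
 with
 $$
  -Q(\omega^{(j+1)}-\omega^{(j)})\in\tfrac\epsilon2\Theta+\Cone
  \quad\textrm{on } L .
 $$
 The frequency $\lambda$ depends on $\omega^{(j)}$, but $\epsilon$ does not.
 We start with $\omega^{(0)}=\omega$ and iterate. After $j$ steps,
 $$
  Q(\vj)-Q(\omega^{(j)}-\omega)\in Q(\vj)+\tfrac{j\epsilon}2\Theta+\Cone .
 $$
 For large $j$ the right hand side is contained in $\Cone$ at every point of
 $L$. It remains to apply Prop.\ \ref{stress} to the state $\omega^{(j)}$ and
 the pair $\vj-\vj(\omega^{(j)}-\omega)$.
\end{proof}

\section{Solutions of the semiclassical Einstein equation}

We can now prove our main result.

\begin{theorem}\label{main}
 Let $(M,g)$ be a connected smooth globally hyperbolic spacetime of dimension
 four. Let $L$ be a compact subset of a smooth spacelike Cauchy surface
 $\Sigma$, with $L\ne\Sigma$. Let $S_{ab}$ be a smooth, symmetric, conserved
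 tensor field near $L$. If $m=0$ and $\xi=\frac16$, assume that $S^a{}_a$
 equals the trace anomaly near $L$. Then there is a quasifree Hadamard state
 $\omega$ of the Klein-Gordon field on $M$ such that
 $$
  \langle T_{ab}\rangle_\omega=S_{ab}
 $$
 in a neighbourhood of $L$ in $M$.
\end{theorem}

\begin{proof}
 Choose any state $\omega^0$. The tensor $S-\langle T\rangle_{\omega^0}$ is
 conserved. By Lemma \ref{pair} and the comments which follow it, this tensor
 equals $T(\vj)$ for an admissible pair $\vj$ near $L$. By Prop.\
 \ref{negative} there is a state $\omega'$ such that the pair
 $\vj-\vj(\omega'-\omega^0)$ has positive definite $Q$ on $L$. By Theorem
 \ref{positive} this pair equals $\vj(w)$ near $L$, for a bisolution $w\ge0$.
 Then $\omega_2=\omega_2'+w$ is the two-point function of a quasifree
 Hadamard state $\omega$, and $\vj(\omega-\omega^0)=\vj$ near $L$. The claim
 follows from (\ref{diff}).
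\end{proof}

The left hand side of (\ref{SCE}) is conserved, so we obtain the following.

\begin{cor}\label{every}
 Let $(M,g)$ and $L$ be as in Theorem \ref{main}, and let
 $(m,\xi)\ne(0,\frac16)$. For all values of $G_N>0$, $\Lambda$ and the
 renormalization constants there is a quasifree Hadamard state on $M$ for
 which the semiclassical Einstein equation holds in a neighbourhood of $L$.
 For $(m,\xi)=(0,\frac16)$ such a state exists if and only if $g$ satisfies
 the trace of (\ref{SCE}) near $L$.
\end{cor}

\begin{rem}
 The hypothesis $L\neq\Sigma$ cannot be dropped from Theorem \ref{main}. Let
 $M$ be ultrastatic with compact $\Sigma$, let $\xi=0$ and $m>0$, and let
 $\omega^0$ be the ground state. It minimizes
 $\int_\Sigma\langle T_{00}\rangle$. So the conserved tensor
 $\langle T\rangle_{\omega^0}-dt\otimes dt$ is not an expectation value on
 all of $\Sigma$.
\end{rem}

Near an entire compact Cauchy surface it is enough to control the energy and
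the momentum.

\begin{theorem}\label{closed}
 Let $\Sigma$ be compact and $\xi\ne\frac16$. Let $S_{ab}$ be smooth,
 symmetric and conserved near $\Sigma$. Suppose that there is a quasifree
 Hadamard state $\omega^0$ such that $S'=S-\langle T\rangle_{\omega^0}$
 satisfies
 \begin{equation}\label{dec}
  S'_{00}>|S'_{0\,\cdot}|_h\quad\textrm{on }\Sigma .
 \end{equation}
 Then there is a quasifree Hadamard state $\omega$ with
 $\langle T_{ab}\rangle_\omega=S_{ab}$ in a neighbourhood of $\Sigma$.
\end{theorem}

\begin{proof}
 Solve (\ref{trace}) for $S'$ with Cauchy data $\sigma=\sigma_0$ and
 $\partial_t\sigma=0$, where $\sigma_0>0$ is a constant. Let $\vj=(\sigma,K)$
 be the resulting admissible pair. Since $d\sigma=0$ on $\Sigma$, we also
 have $\nabla_i\nabla_a\sigma=0$ there. So (\ref{T}) gives, on $\Sigma$,
 $$
  S'_{00}=\tfrac12(K_{00}+h^{il}K_{il})+O(\sigma_0),\qquad
  S'_{0i}=K_{0i}+O(\sigma_0).
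 $$
 For small $\sigma_0$, (\ref{dec}) and (\ref{cone}) show that
 $Q(\vj)\in\Cone$ on $\Sigma$. Now argue as for Theorem \ref{main}, with
 $L=\Sigma$ and with Prop.\ \ref{stress} in place of Prop.\ \ref{negative}.
\end{proof}

With $\ge$ in place of $>$ the hypothesis is also necessary, as one sees by
taking $\omega^0=\omega$. Nothing is assumed about the spatial stresses or
about the behaviour of $S$ away from $\Sigma$.

\begin{cor}
 Let $\Sigma$ be compact, let $\xi\ne\frac16$, and suppose that
 $G_{00}-\Lambda>|G_{0\,\cdot}|_h$ on $\Sigma$. For all sufficiently small
 $G_N$ the metric $g$ solves the semiclassical Einstein equation near
 $\Sigma$, for some quasifree Hadamard state.
\end{cor}

\begin{proof}
 For a fixed state $\omega^0$ and small $G_N$, the tensor
 $S=(G+\Lambda g)/8\pi G_N$ satisfies (\ref{dec}).
\end{proof}

The hypothesis of this corollary is open in the $C^2$-topology on metrics. It
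holds for $g=-dt^2+e^{2Ht}h$, where $(\Sigma,h)$ is any closed Riemannian
three-manifold and $H$ is large. Hence there are closed semiclassical
universes of every spatial topology which have no symmetry and are not real
analytic.

The squeezing of Sec.\ 5 involves frequencies which grow as $G_N\to0$, and
the neighbourhoods obtained so far may shrink accordingly. This does not
happen if the geometry is that of ordinary matter.

\begin{theorem}\label{uniform}
 Let $\xi=0$, and let $L\subset\Sigma$ be compact, possibly equal to
 $\Sigma$. Suppose that the bilinear form $R_{ab}-\Lambda g_{ab}$ is positive
 definite at the points of $L$. Then there is one neighbourhood of $L$ in $M$
 on which $g$ solves the semiclassical Einstein equation for every
 sufficiently small $G_N$, with a quasifree Hadamard state depending on
 $G_N$.
\end{theorem}

\begin{proof}
 Let $\vj=(\sigma,K)$ be the admissible pair with $T(\vj)=G+\Lambda g$ and
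 with Cauchy data $\sigma=\sigma_0>0$ and $\partial_t\sigma=0$. By (\ref{T}),
 $$
  K_{ab}=R_{ab}-\Lambda g_{ab}-\tfrac12m^2\sigma g_{ab}.
 $$
 So $Q(\vj)$ is positive definite on $L$ if the constant $\sigma_0$ is small.
 Fix a state $\omega^0$ and an admissible pair $\vj'$ with
 $T(\vj')=-\langle T\rangle_{\omega^0}$. For $\eta=8\pi G_N\le\eta_0$, Theorem
 \ref{positive} gives $w\ge0$ with $\vj(w)=\vj+\eta\vj'$ on a neighbourhood
 $N_0$ which does not depend on $\eta$. The state with two-point function
 $\omega^0_2+\eta^{-1}w$ satisfies (\ref{SCE}) on $N_0$.
\end{proof}

\begin{rem}
 Suppose that $g$ solves the classical Einstein equation with a perfect fluid
 of density $\rho$ and pressure $p$. Then the hypothesis of Theorem
 \ref{uniform} says that $\rho+3p>0$ and $\rho-p>0$. This covers dust and
 radiation. Near a compact part of a Cauchy surface, every such classical
 spacetime is therefore an exact semiclassical solution when $G_N$ is small
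 (with $G+\Lambda g$ held fixed), and no correction to the metric is needed.
\end{rem}

\begin{rem}
 Corollary \ref{every} applies to any two metrics which agree in the past of
 $\Sigma$. Hence no amount of geometric initial data determines a solution of
 (\ref{SCE}) near $L$. Whatever predictive power the equation has for short
 times must come from the choice of the state.
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave Equations on
Lorentzian Manifolds and Quantization}, EMS, Z\"urich, 2007.

\bibitem{Bur} G.~A.~Burnett, The high-frequency limit in general relativity,
J.\ Math.\ Phys.\ {\bf 30} (1989) 90.

\bibitem{EGJ} H.~Epstein, V.~Glaser and A.~Jaffe, Nonpositivity of the energy
density in quantized field theories, Nuovo Cimento {\bf 36} (1965) 1016.

\bibitem{Few} C.~J.~Fewster, A general worldline quantum inequality, Class.\
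Quantum Grav.\ {\bf 17} (2000) 1897.

\bibitem{FW} \'E.~\'E.~Flanagan and R.~M.~Wald, Does back reaction enforce the
averaged null energy condition in semiclassical gravity?, Phys.\ Rev.\ D
{\bf 54} (1996) 6233.

\bibitem{FHR} L.~H.~Ford, A.~D.~Helfer and T.~A.~Roman, Spatially averaged
quantum inequalities do not exist in four-dimensional spacetime, Phys.\ Rev.\
D {\bf 66} (2002) 124012.

\bibitem{Fri} F.~G.~Friedlander, \emph{The Wave Equation on a Curved
Space-Time}, Cambridge University Press, 1975.

\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, Singularity
structure of the two-point function in quantum field theory in curved
spacetime II, Ann.\ Phys.\ {\bf 136} (1981) 243.

\bibitem{GMMPS} S.~Galanda, P.~Meda, S.~Murro, N.~Pinamonti and G.~Schmid, The
semiclassical Einstein-Klein-Gordon system: Asymptotic analysis of Minkowski
spacetime, arXiv:2604.01047.

\bibitem{GS} H.~Gottschalk and D.~Siemssen, The cosmological semiclassical
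Einstein equation as an infinite-dimensional dynamical system, Ann.\ Henri
Poincar\'e {\bf 22} (2021) 3915.

\bibitem{Hel} A.~D.~Helfer, The stress-energy operator, Class.\ Quantum
Grav.\ {\bf 13} (1996) L129.

\bibitem{HW} S.~Hollands and R.~M.~Wald, Conservation of the stress tensor in
perturbative interacting quantum field theory in curved spacetimes, Rev.\
Math.\ Phys.\ {\bf 17} (2005) 227.

\bibitem{HL} C.~Huneau and J.~Luk, High-frequency backreaction for the
Einstein equations under polarized $\mathbb{U}(1)$-symmetry, Duke Math.\ J.\
{\bf 167} (2018) 3315.

\bibitem{JA} B.~A.~Ju\'arez-Aubry, Semiclassical gravity in static spacetimes
as a constrained initial value problem, Ann.\ Henri Poincar\'e {\bf 23}
(2022) 1451.

\bibitem{JKMS} B.~A.~Ju\'arez-Aubry, B.~S.~Kay, T.~Miramontes and D.~Sudarsky,
On the initial value problem for semiclassical gravity without and with
quantum state collapses, JCAP {\bf 01} (2023) 040.

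\bibitem{JM} B.~A.~Ju\'arez-Aubry and S.~K.~Modak, Semiclassical gravity with
a conformally covariant field in globally hyperbolic spacetimes, J.\ Math.\
Phys.\ {\bf 63} (2022) 092303.

\bibitem{Lax} P.~D.~Lax, Asymptotic solutions of oscillatory initial value
problems, Duke Math.\ J.\ {\bf 24} (1957) 627.

\bibitem{MPS} P.~Meda, N.~Pinamonti and D.~Siemssen, Existence and uniqueness
of solutions of the semiclassical Einstein equation in cosmological models,
Ann.\ Henri Poincar\'e {\bf 22} (2021) 3965.

\bibitem{Mor} V.~Moretti, Comments on the stress-energy tensor operator in
curved spacetime, Commun.\ Math.\ Phys.\ {\bf 232} (2003) 189.

\bibitem{Nash} J.~Nash, $C^1$ isometric imbeddings, Ann.\ of Math.\ {\bf 60}
(1954) 383.

\bibitem{Pin} N.~Pinamonti, On the initial conditions and solutions of the
semiclassical Einstein equations in a cosmological scenario, Commun.\ Math.\
Phys.\ {\bf 305} (2011) 563.

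\bibitem{PS} N.~Pinamonti and D.~Siemssen, Global existence of solutions of
the semiclassical Einstein equation for cosmological spacetimes, Commun.\
Math.\ Phys.\ {\bf 334} (2015) 171.

\bibitem{Rad} M.~J.~Radzikowski, Micro-local approach to the Hadamard
condition in quantum field theory on curved space-time, Commun.\ Math.\
Phys.\ {\bf 179} (1996) 529.

\bibitem{RS} H.~Reeh and S.~Schlieder, Bemerkungen zur Unit\"ar\"aquivalenz
von Lorentzinvarianten Feldern, Nuovo Cimento {\bf 22} (1961) 1051.

\bibitem{San} K.~Sanders, Static symmetric solutions of the semi-classical
Einstein-Klein-Gordon system, Ann.\ Henri Poincar\'e {\bf 23} (2022) 1321.

\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, Microlocal analysis
of quantum fields on curved spacetimes: Analytic wavefront sets and
Reeh-Schlieder theorems, J.\ Math.\ Phys.\ {\bf 43} (2002) 5514,
arXiv:math-ph/0202003.

\bibitem{Wald} R.~M.~Wald, The back reaction effect in particle creation in
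curved spacetime, Commun.\ Math.\ Phys.\ {\bf 54} (1977) 1.

\end{thebibliography}

\end{document}
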